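\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\srp}{s_{\mathrm{rp}}}
\newcommand{\nrp}{\nu_{\mathrm{rp}}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title{Fronts under remnant instability: a sharp criterion for nonlinear stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the critical front of a Fisher-KPP equation forced by a damped Swift-Hohenberg equation. Faye, Holzer, Scheel and Siemer proved that this front can be stable even though no exponential weight stabilizes its essential spectrum. Their theorem concerns small perturbations and requires a decay rate condition that rules out nonlinear resonances. We remove this condition and show that the front is asymptotically stable if and only if the resonance poles of the linearization are strictly stable. In that case, localized perturbations of any size decay at rate $t^{-3/2}$ on every right half-line. When a pole is unstable, generic solutions invade at exactly the envelope speed of the pole, with an oscillatory leading edge. The key observation is that no resonance of any odd order can be faster than the linear invasion.
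\end{abstract}

\section{Introduction}

A front that propagates into an unstable state can only be stable against perturbations that are well localized ahead of the interface. Localization is usually exploited through an exponential weight that pushes the essential spectrum into the closed left half plane \cite{Sat}. In a system, different components may call for incompatible weights, a situation known as a \emph{remnant instability} \cite{SS}. Faye, Holzer, Scheel and Siemer \cite{FHSS} discovered that a front can survive such an instability. We determine exactly when it does so in their model,
\begin{equation}\label{e:main}
\begin{cases}
\partial_t u=d\partial_{xx}u+s\partial_xu+\alpha u(1-u^2)+\beta v,\\
\partial_t v=-(\partial_{xx}+1)^2v+s\partial_xv+\mu v,
\end{cases}\qquad t>0,\quad x\in\R.
\end{equation}
Here $d,\alpha>0$, $\mu<0$, $\beta\neq0$, and $s$ is the speed of the frame. We set
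\[
s_*=2\sqrt{d\alpha},\qquad \kappa=\sqrt{\alpha/d},\qquad D=1+d/2,\qquad x_+=\max\{x,0\}.
\]
For $s=s_*$, the critical Fisher-KPP front gives an equilibrium $(Q_*,0)$. The profile $Q_*$ decreases from $1$ to $0$ and satisfies $Q_*(x)\leq C(1+x_+)\me^{-\kappa x}$; see \cite{AW,Gal}.

Four parameter regions are distinguished in \cite{FHSS}. In $\cR_{\rm st}$, a weight marginally stabilizes the essential spectrum. In $\cR_{\rm rem}$ no weight does, but the absolute spectrum is stable. In $\cR_{\rm abs}$ the absolute spectrum is unstable. In $\cR_{\rm pw}$, in addition, a \emph{resonance pole} is unstable. Such a pole arises from a mode $\me^{\lambda t+\nu x}$ that belongs to the dispersion relations of both components. It has an explicit envelope speed $\srp$, given in \eqref{e:srp}, and it is strictly stable precisely when $\srp<s_*$. Equivalently,
\begin{equation}\label{e:crit}
\alpha\leq dD\qquad\text{or}\qquad \mu<\mu^{\rm pw}:=1+\alpha-\tfrac14\left(\kappa^2+D^2\kappa^{-2}\right)^2 .
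\end{equation}

The main theorem of \cite{FHSS} establishes stability against small perturbations in the subregion $\Pi\subset\cR_{\rm rem}\cup\cR_{\rm abs}$ where a \emph{decay rate condition} $3\gamma_v>\kappa$ holds. The rate $\gamma_v$ measures the spatial decay of the $v$-modes and does not exceed the positive root $\gamma$ of
\begin{equation}\label{e:gamma}
4\gamma^2+8\gamma^4=|\mu|+s\gamma .
\end{equation}
The condition makes the cube of the weak tail induced by $v$ steeper than the front. It is a real restriction. For instance, parameters with $\alpha=d$ and $|\mu|+\frac23d\leq\frac{44}{81}$ satisfy \eqref{e:crit} and have $3\gamma\leq\kappa$. As $(d,\mu)\to0$ in this family, arbitrarily high powers of the tail are less steep than the front. It is left open in \cite{FHSS} whether a violation of the condition leads to faster invasion through the resonance mechanism of \cite{FHS}. We show that it does not; Table~\ref{t:1} gives an overview.

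\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline\hline
Parameters & Status in \cite{FHSS} & This paper\\
\hline
$\cR_{\rm st}$ & stable, by adapting \cite{FH} & stable, data of any size\\
$\Pi$ & stable, small data & stable, data of any size\\
$\cR_{\rm rem}\cup\cR_{\rm abs}$ outside $\Pi$, $\srp<s_*$ & open & stable, data of any size\\
$\srp=s_*$ & not treated & not asymptotically stable\\
$\cR_{\rm pw}$, that is, $\srp>s_*$ & linearly unstable & nonlinearly unstable, speed $\srp$\\
\hline\hline
\end{tabular}
\caption{Stability of the critical front of \eqref{e:main}.}\label{t:1}
\end{table}

\paragraph{Global nonlinear stability.}
We measure real perturbations in the space $\X$ with norm
\[
\|g\|_\X=\|g\|_{L^\infty}+\|g\|_\kappa,\qquad \|g\|_\kappa=\int_\R(1+x_+)\me^{\kappa x}|g(x)|\md x .
\]

\begin{thm}[Stability -- informal statement]\label{t:inf1}
Let $\srp<s_*$ and $s=s_*$. For all initial data with $u_0-Q_*\in\X$ and $v_0\in\X$, of any size,
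\[
u(t,x)=Q_*(x)+E(t,x)+\mathrm{O}\left(t^{-3/2}(1+x_+)\me^{-\kappa x}\right),
\]
where $E$ decays exponentially in $t$, uniformly in $x$. For small data, $\|u(t)-Q_*\|_{L^\infty}=\mathrm{O}(t^{-3/2})$.
\end{thm}

The precise statement, Theorem~\ref{t:stab}, contains the stability estimates for $u$ in \cite[Theorem 3]{FHSS}. The rate $t^{-3/2}$ is optimal already for $v_0=0$; see \cite{Gal,AS}.

\paragraph{Speed selection by the resonance pole.}
Condition \eqref{e:crit} is also necessary.

\begin{thm}[Instability -- informal statement]\label{t:inf2}
Let $\srp\geq s_*$. For $v_0$ in an open and dense subset of $\X$, the solution does not converge to the front. If $\srp>s_*$, it departs from the front by an amount independent of the size of the data, and its invasion point in the steady frame is $\srp t+\mathrm{O}(1)$.
\end{thm}

The precise statement is Theorem~\ref{t:inst}.

\paragraph{Earlier work and methods.}
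Stability of the scalar critical front is proved in \cite{Gal,FH}, and \cite{AS} treats general scalar equations. Gar\'enaux \cite{Gar} studies a related KPP and Swift-Hohenberg system, in which a suitable weight exists. Speeds selected by resonances were established in \cite{Hol} for linear coupling and in \cite{FHS} for quadratic coupling. Both proofs concern real modes and use sub- and supersolutions for each component. Here the resonant modes are complex and both $u$ and $v$ change sign. We refer to \cite{HS} for the linear theory and to \cite{AHS} for a recent review.

The idea of splitting off a weakly localized, temporally decaying term $E$ is due to \cite{FHSS}, where $E$ is linear in $v_0$. We construct $E$ as a normal form of high order. Such constructions are familiar from dispersive equations \cite{Sha} and from proofs of nonlinear instability \cite{Gre}, and we use a $\bar\partial$-representation in the spirit of \cite{HSj}. The main new ingredient is Proposition~\ref{p:nonres}, which shows that none of the denominators in this normal form vanishes.

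\paragraph{Outline.}
Section~\ref{s:disp} discusses the dispersion relation and its resonances. In Section~\ref{s:stab} we construct the normal form and prove stability. Section~\ref{s:inst} treats instability. Two elementary inequalities are proved in the appendices.

\section{Dispersion relations and resonances}\label{s:disp}

We first locate the resonance poles and then exclude resonances of higher order.

\subsection{The dispersion relation and resonance poles}

Modes $\me^{\lambda t+\nu x}$ of the two components at the origin have growth rates
\[
\lambda_u(\nu)=d\nu^2+s\nu+\alpha,\qquad \lambda_v(\nu)=\mu-(1+\nu^2)^2+s\nu .
\]
We write $\nu=-a+\mi k$ and $y=k^2-1-a^2$. Then
\begin{equation}\label{e:lv}
\begin{aligned}
\Re\lambda_v&=\mu-sa+4a^2k^2-y^2=\mu-sa+4a^2+8a^4-(y-2a^2)^2,\\
\Im\lambda_v&=sk-4aky .
\end{aligned}
\end{equation}
Resonance poles correspond to zeros of
\[
p(\nu)=\lambda_u(\nu)-\lambda_v(\nu)=(\nu^2+D)^2+1+\alpha-\mu-D^2 .
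\]
If $1+\alpha-\mu\leq D^2$, all zeros are purely imaginary. Otherwise they are simple and equal to $\pm a_0\pm\mi k_0$, where $a_0,k_0>0$ are given by
\[
k_0^2-a_0^2=D,\qquad k_0^2+a_0^2=\sqrt{1+\alpha-\mu}.
\]
This is always the case when $\alpha>dD$. For $\nrp=-a_0+\mi k_0$ we have $\Re\lambda_u(\nrp)=\alpha-dD-sa_0$, and we define
\begin{equation}\label{e:srp}
\srp=\frac{\alpha-dD}{a_0}\quad\text{if }\alpha>dD,\qquad \srp=0\quad\text{otherwise}.
\end{equation}
Solving $\srp<s_*$ for $\mu$ gives \eqref{e:crit}, in agreement with \cite[Section 4.2]{FHSS}. If $\srp\geq s_*$, then $a_0<\alpha/s_*=\kappa/2$.

\emph{From now on we work in the frame $s=\max\{s_*,\srp\}$.} With $\gamma$ from \eqref{e:gamma}, set
\[
B=\sqrt{1+2\gamma^2},\qquad \rho=2\gamma B,\qquad \xi_*=\max\{1+2\gamma,\,3\gamma\}.
\]
Thus $\rho^2=|\mu|+s\gamma$ and $s<4\gamma B^2$. The $v$-modes that are no steeper than the front and do not decay in time form the compact, possibly empty set
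\[
\cT=\{\nu=-a+\mi k\;|\;0<a\leq\kappa,\ \Re\lambda_v(\nu)\geq0\}.
\]
By \eqref{e:lv},
\begin{equation}\label{e:T}
a\geq\gamma\quad\text{and}\quad 4a^2k^2-y^2\geq\rho^2\qquad\text{for all }\nu\in\cT .
\end{equation}
If $\srp<s_*$, then $p$ has no zeros in $\cT$. If $\srp\geq s_*$, its zeros in $\cT$ are $\nrp$ and $\overline{\nrp}$, and
\[
\lambda_u(\nrp)=\lambda_v(\nrp)=\mi\omega_0,\qquad\omega_0=k_0(\srp-2da_0)>0 .
\]

\subsection{Absence of resonances of higher order}

Given modes $\nu_j=-a_j+\mi k_j$, $1\leq j\leq N$, we write
\[
\eta=\sum_j a_j,\qquad k=\sum_j k_j,\qquad \Delta_N(\nu_1,\dots,\nu_N)=\sum_j\lambda_v(\nu_j)-\lambda_u(-\eta+\mi k).
\]

\begin{prop}[Nonresonance]\label{p:nonres}
Let $N\geq3$ be odd and let $\nu_1,\dots,\nu_N\in\cT$ satisfy $\eta\leq\kappa$. Then $\Delta_N(\nu_1,\dots,\nu_N)\neq0$.
\end{prop}

Under the decay rate condition there are no such $N$-tuples. In general, we show that the real part of $\Delta_N=0$ forces $\eta+|k|<\xi_*$, while the imaginary part forces the opposite. This rests on two lemmas, proved in Appendices~\ref{a:A} and~\ref{a:B}.

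\begin{lem}\label{l:A}
Suppose that $\xi_*\leq\xi\leq s/(2d)$, and set $a=\frac12(\xi-D/\xi)$ and $k=\frac12(\xi+D/\xi)$. Then $a>\gamma$ and $\Re\lambda_v(-a+\mi k)>0$.
\end{lem}

\begin{lem}\label{l:B}
Let $N\geq3$ be odd and let $\nu_1,\dots,\nu_N\in\cT$ satisfy $\eta\leq s/(2d)$ and $\Im\Delta_N=0$. Then $\eta+|k|\geq\xi_*$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{p:nonres}]
Suppose that $\Delta_N=0$, and let $\kappa_s=s/(2d)\geq\kappa$. By Lemma~\ref{l:B}, it suffices to show that $\eta+|k|<\xi_*$. Since $\Re\lambda_u(-\eta+\mi k)=\sum_j\Re\lambda_v(\nu_j)\geq0$, we have
\[
\eta+|k|\leq G(\eta):=\eta+\sqrt{(\kappa_s-\eta)^2-\kappa_s^2+\kappa^2}.
\]
The function $G$ is nonincreasing on the interval of those $\eta\leq\kappa_s$ for which it is real.

If $\alpha\leq dD$, then $s=s_*$ and $G\equiv\kappa$. Were $\kappa\geq\xi_*$, Lemma~\ref{l:A} with $\xi=\kappa$ would give $\kappa^2>D$, that is, $\alpha>dD$. Hence $\eta+|k|\leq\kappa<\xi_*$.

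If $\alpha>dD$, set
\[
a_*=(\alpha-dD)/s,\qquad k_*=\sqrt{a_*^2+D},\qquad \nu_*=-a_*+\mi k_*,\qquad \xi=a_*+k_* .
\]
Then $\Re\lambda_u(\nu_*)=0$ and $a_*<\kappa/2$, so that $\xi=G(a_*)\leq\kappa_s$. Moreover $a_*\leq a_0$, because $s\geq\srp$, and therefore
\[
\Re\lambda_v(\nu_*)=-p(\nu_*)=4a_*^2k_*^2-4a_0^2k_0^2\leq0 .
\]
Since $k_*-a_*=D/\xi$, Lemma~\ref{l:A} implies $\xi<\xi_*$. It follows that $a_*<\min\{\xi-1,\xi/2\}<2\gamma<\eta$, and so $\eta+|k|\leq G(\eta)\leq G(a_*)<\xi_*$.
\end{proof}

\section{Proof of nonlinear stability}\label{s:stab}

After an outline, we construct the normal form in Section~\ref{s:nf}, prove a linear decay estimate in Section~\ref{s:green}, and state and prove the main result in Section~\ref{s:nl}. Unless stated otherwise, constants $C,\theta>0$ and $n\in\mathbb N$ do not depend on the initial data. They may change from line to line. We abbreviate $[r]=r+r^n$.

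\subsection{Outline of the argument}

With $\cL=\lambda_u(\partial_x)$, the first equation in \eqref{e:main} reads $(\partial_t-\cL)u+\alpha u^3=\beta v$. We solve it on $x\geq0$ up to errors that are at least as steep as the front. To do so, we write the weakly localized part of the linear response as a superposition of modes near the boundary of $\cT$. Products of such modes are removed by dividing by $\Delta_N$, until their decay rate exceeds $\kappa$.

The modes used are not steep, so one must check that the initial value of this approximate solution is steep. This follows by deforming the integration across $\cT$, which requires Proposition~\ref{p:nonres} on all of $\cT^N$. Finally, the difference between the true and the approximate solution solves a linear equation with a potential of favorable sign. No smallness is needed to estimate it.

\subsection{A normal form in the leading edge}\label{s:nf}

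We use a standard kernel bound. Let $\delta\in\R$ and $\chi_0\in C_c^\infty(\R)$, and suppose that $\Re\lambda_v(\delta+\mi k)\leq-2\theta$ on the support of $1-\chi_0$. Then the convolution kernel $G_t$ with symbol $(1-\chi_0(k))\me^{t\lambda_v(\delta+\mi k)}$ satisfies
\begin{equation}\label{e:ker}
\int_\R(1+|x|)|G_t(x)|\md x\leq C\me^{-\theta t},\qquad t>0 .
\end{equation}
For $t\geq1$, this follows by estimating the symbol in $H^2(\R)$. For $t\leq1$, the part with $\chi_0$ is bounded in the Schwartz class, and the rest obeys the usual bound $Ct^{-1/4}\exp(-|x|^{4/3}/(Ct^{1/3}))$. Taking $\chi_0=0$ and using $\mu<0$, we find for all small $\delta\geq0$
\begin{equation}\label{e:v}
\sup_x\me^{-\delta x}|v(t,x)|\leq C\me^{-\theta t}\sup_x\me^{-\delta x}|v_0(x)| .
\end{equation}
Comparison with constants then shows that solutions with bounded data are global and bounded.

For $v_0\in\X$, the transform $\widehat v_0(\nu)=\int_\R\me^{-\nu x}v_0(x)\md x$ is holomorphic in $0<a<\kappa$ and continuous up to $a=\kappa$. We set
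\begin{equation}\label{e:A}
A=\frac{\beta\,\widehat v_0(\nrp)}{p'(\nrp)},\qquad F_{\rm rp}(t,x)=2\,\Re\left(A\me^{\nrp x+\mi\omega_0t}\right)\qquad\text{if }\srp\geq s_* .
\end{equation}
If $\srp<s_*$, we set $A=0$ and $F_{\rm rp}=0$, and terms containing $A$ below are absent.

\begin{prop}\label{p:nf}
Fix $0<\gamma'<\gamma$. There are $C,\theta,n$ and $0<\epsilon\leq\kappa$ such that, for every $v_0\in\X$, there is a smooth real function $F$ on $[0,\infty)\times\R$ with
\[
(\partial_t-\cL)F+\alpha F^3=\beta v+R_1+R_2 ,
\]
where, for $t>0$, $x\geq0$ and $j=0,1$,
\begin{align}
|\partial_x^j(F-F_{\rm rp})(t,x)|&\leq C[|A|]\,\me^{-3a_0x}+C[\|v_0\|_\X]\,\me^{-\theta t-\gamma'x},\label{e:F}\\
\|R_1(t)\|_\kappa&\leq C\|v_0\|_\X\,\me^{-\theta t},\label{e:R1}\\
|R_2(t,x)|&\leq C\left([|A|]+[\|v_0\|_\X]\,\me^{-\theta t}\right)\me^{-(\kappa+\epsilon)x},\label{e:R2}\\
\|\mathbf 1_{x>0}F(0,\cdot)\|_\kappa&\leq C[\|v_0\|_\X].\label{e:F0}
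\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1: Cutoffs.} By Proposition~\ref{p:nonres} and compactness, there are $0<\epsilon<\min\{\gamma',\kappa\}$ and a compact neighborhood $\cN\subset\{a\geq\gamma'\}$ of $\cT$, symmetric under conjugation, with two properties. First, all zeros of $p$ in $\cN$ lie in $\cT$. Second, for all odd $N\geq3$,
\[
\Delta_N\neq0\quad\text{on}\quad\mathcal D_N=\{(\nu_1,\dots,\nu_N)\in\cN^N\;|\;\eta\leq\kappa+3\epsilon\}.
\]
Only finitely many $N$ are involved, since $\mathcal D_N$ is empty for $N>4\kappa/\gamma'$.

Choose a real function $\chi\in C_c^\infty(\operatorname{int}\cN)$ with $\chi(\bar\nu)=\chi(\nu)$ and $\chi=1$ near $\cT$. For some $\theta>0$,
\begin{equation}\label{e:gap}
\Re\lambda_v\leq-2\theta\quad\text{on}\quad\{0\leq a\leq\kappa\}\cap\operatorname{supp}(1-\chi).
\end{equation}
Choose also a smooth real function $\psi$ with $\psi(\eta)=1$ for $\eta\leq\kappa+\epsilon$ and $\psi(\eta)=0$ for $\eta\geq\kappa+2\epsilon$.

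\textbf{Step 2: The linear response.} The function $\Phi=-\beta\chi/p$ is integrable on $\C$ and smooth near the line $a=\kappa$. With this line oriented upwards, define
\[
F_1(t,x)=\frac1{2\pi\mi}\int_{a=\kappa}\Phi(\nu)\,\widehat v_0(\nu)\,\me^{\nu x+\lambda_v(\nu)t}\md\nu .
\]
Since $(\lambda_v-\lambda_u)\Phi=\beta\chi$, we have $(\partial_t-\cL)F_1=\beta v+R_1$ with
\[
R_1(t,x)=-\frac\beta{2\pi\mi}\int_{a=\kappa}(1-\chi(\nu))\,\widehat v_0(\nu)\,\me^{\nu x+\lambda_v(\nu)t}\md\nu .
\]
Thus $\me^{\kappa x}R_1$ is the convolution of $-\beta\me^{\kappa x}v_0$ with a kernel satisfying \eqref{e:ker}. The inequality $1+x_+\leq(1+|x-x'|)(1+x'_+)$ now gives \eqref{e:R1}. In the same way, $\me^{\kappa x}F_1(0,x)$ is the convolution of $\me^{\kappa x}v_0$ with a Schwartz function, so that
\begin{equation}\label{e:F10}
\|F_1(0,\cdot)\|_\kappa\leq C\|v_0\|_\X .
\end{equation}

Green's formula on $\{a<\kappa\}$ yields the second representation
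\[
F_1(t,x)=\int\me^{\nu x+\lambda_v(\nu)t}\md\mathfrak m(\nu),\qquad \mathfrak m=-\frac1\pi\,\mathbf 1_{a<\kappa}\,\widehat v_0\,\bar\partial\Phi ,
\]
where $\bar\partial$ is taken in the sense of distributions. Since $\bar\partial(1/\nu)=\pi\delta_0$,
\[
\mathfrak m=A\,\delta_{\nrp}+\bar A\,\delta_{\overline{\nrp}}+\frac\beta\pi\,\mathbf 1_{a<\kappa}\,\frac{\widehat v_0\,\bar\partial\chi}{p}\md^2\nu .
\]
This measure is supported in $\cN$ and has total variation at most $C\|v_0\|_\X$. We have $\Re\lambda_v=0$ at its atoms, and $\Re\lambda_v\leq-2\theta$ on the support of its absolutely continuous part by \eqref{e:gap}.

\textbf{Step 3: Higher orders.} Set $K_1=1$. For odd $N\geq3$, define recursively on $\mathcal D_N$
\[
K_N=-\frac{\alpha}{\Delta_N}\sum_{N_1+N_2+N_3=N}K_{N_1}\otimes K_{N_2}\otimes K_{N_3}.
\]
Here the $N_i$ are odd, and the three factors are evaluated on consecutive blocks of the variables. Each block has a smaller value of $\eta$ than the full tuple. Hence $K_N$ is a rational function that is holomorphic near $\mathcal D_N$, and $\psi(\eta)K_N$, extended by zero, is bounded on $\cN^N$. Let
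\[
F_N(t,x)=\int\psi(\eta)K_N\prod_{j=1}^N\me^{\nu_jx+\lambda_v(\nu_j)t}\md\mathfrak m(\nu_j),\qquad F=\sum_{N\text{ odd}}F_N .
\]
The sum is finite, and it is real by symmetry under conjugation. For $N\geq3$ and $x\geq0$, the part of $F_N$ that involves only atoms is bounded by $C|A|^N\me^{-Na_0x}$. The rest is bounded by $C\|v_0\|_\X^N\me^{-2\theta t-\gamma'x}$. The same bounds hold for $\partial_xF_N$, and together with the representation of $F_1$ they prove \eqref{e:F}.

The operator $\partial_t-\cL$ multiplies the integrand of $F_N$ by $\Delta_N$. Therefore
\[
R_2:=\sum_{N\geq3}(\partial_t-\cL)F_N+\alpha F^3
\]
is a finite sum of integrals of the same type, with bounded kernels
\[
\alpha\left(\psi(\eta^{(1)})\psi(\eta^{(2)})\psi(\eta^{(3)})-\psi(\eta)\right)K_{N_1}\otimes K_{N_2}\otimes K_{N_3},
\]
where $\eta^{(i)}$ is the value of $\eta$ on the $i$-th block. These kernels vanish for $\eta\leq\kappa+\epsilon$, which gives \eqref{e:R2}.

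\textbf{Step 4: Initial values.} Let $N\geq3$, fix $\nu_2,\dots,\nu_N\in\cN$, and consider
\[
g(\nu_1)=\psi(\eta)\,K_N\,\me^{(-\eta+\mi k)x}\,\widehat v_0(\nu_1).
\]
On the support of $\psi(\eta)$ we have $a_1\leq\kappa+2\epsilon-2\gamma'<\kappa$. Hence $g$ is smooth on $\operatorname{int}\cN$, and the indicator in the definition of $\mathfrak m$ plays no role. The $\nu_1$-integral in $F_N(0,x)$ therefore equals
\[
-\frac1\pi\langle\bar\partial\Phi,g\rangle=\frac1\pi\int_\C\Phi\,\bar\partial g\md^2\nu_1 .
\]
All factors of $g$ except $\psi(\eta)$ are holomorphic, so $\bar\partial g$ is supported in $\eta\geq\kappa+\epsilon$. Since $\Phi$ is integrable, we obtain $|F_N(0,x)|\leq C\|v_0\|_\X^N\me^{-(\kappa+\epsilon)x}$ for $x\geq0$. With \eqref{e:F10}, this proves \eqref{e:F0}.
\end{proof}

\subsection{An estimate on a temporal Green's function}\label{s:green}

\begin{lem}\label{l:heat}
For $b>0$, the heat kernel $\Gamma_t$ of $H=-d\partial_{xx}+db^2\mathbf 1_{x<0}$ satisfies
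\[
0\leq\Gamma_t(x,x')\leq C\,t^{-1/2}(1+t)^{-1}(1+x_+)(1+x'_+),\qquad t>0 .
\]
\end{lem}

\begin{proof}
The potential is nonnegative, so $0\leq\Gamma_t\leq(4\pi dt)^{-1/2}$. This settles the case $t\leq1$. Below $db^2$, the spectrum of $H$ is simple and absolutely continuous. It consists of the points $dk^2$, $0\leq k<b$, with spectral density $\frac2\pi\md k$ and generalized eigenfunctions
\[
\varphi_k(x)=\begin{cases}\sin(kx+\vartheta_k),&x\geq0,\\ \sin(\vartheta_k)\,\me^{\sqrt{b^2-k^2}\,x},&x\leq0,\end{cases}\qquad\vartheta_k=\arcsin(k/b).
\]
Since $|\varphi_k(x)|\leq k(b^{-1}+x_+)$, we find for $t\geq1$
\[
\Gamma_t(x,x)\leq\frac2\pi\int_0^b\me^{-dk^2t}\varphi_k(x)^2\md k+\me^{-db^2(t-1)}\Gamma_1(x,x)\leq Ct^{-3/2}(1+x_+)^2 .
\]
The claim follows from $\Gamma_t(x,x')^2\leq\Gamma_t(x,x)\Gamma_t(x',x')$.
\end{proof}

\subsection{Nonlinear stability}\label{s:nl}

\begin{thm}[Main result]\label{t:stab}
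Assume \eqref{e:crit}, let $s=s_*$, and fix $0<\gamma'<\gamma$. There are $C,\theta,\delta_0,\varepsilon_1>0$ and $n\in\mathbb N$ such that the following holds for all $P_0,v_0\in\X$ and the solution of \eqref{e:main} with initial data $(Q_*+P_0,v_0)$.

\emph{(i)} There is a function $E$, which depends only on $v_0$ and vanishes for $x\leq0$, such that for all $t\geq1$ and $x\in\R$,
\begin{align*}
|E(t,x)|&\leq C[\|v_0\|_\X]\,\me^{-\theta t-\gamma'x},\\
|u(t,x)-Q_*(x)-E(t,x)|&\leq C\left(\|P_0\|_\kappa+[\|v_0\|_\X]\right)t^{-3/2}(1+x_+)\me^{-\kappa x}.
\end{align*}

\emph{(ii)} If $0\leq\delta\leq\delta_0$ and
\[
\varepsilon:=\|P_0\|_\X+\|v_0\|_\X+\sup_{x\leq0}\me^{-\delta x}\left(|P_0(x)|+|v_0(x)|\right)\leq\varepsilon_1,
\]
then $|u(t,x)-Q_*(x)|\leq C\varepsilon(1+t)^{-3/2}\min\{1,\me^{\delta x}\}$ for all $t\geq0$ and $x\in\R$.
\end{thm}

\begin{proof}
(i) Let $F$ be given by Proposition~\ref{p:nf}, where now $A=0$. Let $\zeta$ be smooth, with $\zeta=0$ on $x\leq0$ and $\zeta=1$ on $x\geq1$, and set $E=\zeta F$. The bound on $E$ follows from \eqref{e:F}. With $\tilde u=Q_*+E$, the difference $w=u-\tilde u$ solves
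\[
\partial_tw=\cL w-\alpha(u^2+u\tilde u+\tilde u^2)w+R,
\]
where
\[
R=\beta v-(\partial_t-\cL)E-\alpha E^3-3\alpha Q_*E(Q_*+E).
\]
For $x\geq1$ we have $R=-R_1-R_2-3\alpha Q_*F(Q_*+F)$. The last term is bounded by
\[
C[\|v_0\|_\X]\,\me^{-\theta t}(1+x)\me^{-(\kappa+\gamma')x}.
\]
For $x\leq1$, equations \eqref{e:v}, \eqref{e:F} and \eqref{e:R2} give $|R+\zeta R_1|\leq C[\|v_0\|_\X]\me^{-\theta t}$. Together with \eqref{e:R1}--\eqref{e:F0}, this shows
\begin{equation}\label{e:R}
\|R(t)\|_\kappa\leq C[\|v_0\|_\X]\,\me^{-\theta t},\qquad\|w(0)\|_\kappa\leq\|P_0\|_\kappa+C[\|v_0\|_\X].
\end{equation}

Since $s=s_*$, the function $z=\me^{\kappa x}w$ solves $\partial_tz=d\partial_{xx}z-\mathcal Vz+\me^{\kappa x}R$. The potential $\mathcal V$ is bounded, and
\[
\mathcal V=\alpha(u^2+u\tilde u+\tilde u^2)\geq\tfrac34\alpha\tilde u^2\geq\tfrac34\alpha Q_*(0)^2\,\mathbf 1_{x<0}=:db^2\,\mathbf 1_{x<0}.
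\]
The fundamental solution of this linear equation thus lies between $0$ and the kernel $\Gamma$ of Lemma~\ref{l:heat}. As $z$ grows at most exponentially in $x$, Duhamel's formula applies and gives, for $t\geq1$,
\[
|z(t,x)|\leq C(1+x_+)\left(\frac{\|w(0)\|_\kappa}{t^{3/2}}+\int_0^t\frac{\|R(\tau)\|_\kappa}{(t-\tau)^{1/2}(1+t-\tau)}\md\tau\right).
\]
Inserting \eqref{e:R} proves (i).

(ii) Let $P=u-Q_*$, and choose $x_1<0$ such that $Q_*\geq\frac9{10}$ on $x\leq x_1$. The derivative of $\alpha u(1-u^2)$ is at most $\alpha$, so the maximum principle gives $|P|\leq C\varepsilon$ for $t\leq1$. Combined with (i), this proves the claim on $x\geq x_1$. On $x\leq x_1$ we use
\[
\partial_tP=d\partial_{xx}P+s_*\partial_xP-\alpha\left(3Q_*^2-1+3Q_*P+P^2\right)P+\beta v,
\]
where the bracket is at least $1$ whenever $|P|\leq\frac1{10}$. Choose $t_0$ large and $\delta_0$ small, so that \eqref{e:v} holds for $0\leq\delta\leq\delta_0$ and
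\[
\frac3{2t_0}+d\delta_0^2+s_*\delta_0\leq\frac\alpha2 .
\]
Let $\bar P=C'\varepsilon(t+t_0)^{-3/2}\me^{\delta x}$. For $C'$ large, $\bar P\geq|P|$ on the parabolic boundary and $\frac\alpha2\bar P\geq|\beta v|$. For $\varepsilon_1$ small, $\bar P\leq\frac1{10}$. Then $\bar P$ is a supersolution and $-\bar P$ is a subsolution, so $|P|\leq\bar P$.
\end{proof}

\begin{rmk}[Inhomogeneous coupling]
Theorem~\ref{t:stab} remains true if $\beta v$ is replaced by $\beta\sigma(x)v$ with $\sigma-1\in\X$. Indeed, by \eqref{e:v}, the additional term $\beta(\sigma-1)v$ in $R$ obeys \eqref{e:R}. The Fourier transform of $\sigma=1+\me^{-x^2}$ has full support, so the instability in $\cR_{\rm abs}$ proposed in \cite[Conjecture 1]{FHSS} requires a further hypothesis on $\sigma$. The persistently oscillating couplings that motivate that conjecture are not treated here.
\end{rmk}

\section{Instability and the selection of a faster speed}\label{s:inst}

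When $\srp\geq s_*$, the atoms of $\mathfrak m$ produce a term that does not decay in the frame $s=\srp$. We show that this term describes the leading edge of the nonlinear solution. The assumption $A\neq0$ below defines an open and dense set of $v_0\in\X$.

\begin{thm}\label{t:inst}
Assume $\srp\geq s_*$ and let $s=\srp$. Let $u_0\in\X$ or $u_0-Q_*\in\X$, and let $v_0\in\X$ be such that $A\neq0$ in \eqref{e:A}. Set $x_0=a_0^{-1}\log|A|$. Then there are $C_0,C_1,\theta>0$ such that
\begin{equation}\label{e:edge}
\left|u(t,x)-2\,\Re\left(A\me^{\nrp x+\mi\omega_0t}\right)\right|\leq C_0\me^{-2a_0(x-x_0)}+C_1\me^{-\theta t},\qquad t\geq1,\quad x\geq x_0 .
\end{equation}
The constant $C_1$ depends on the data. If $\srp>s_*$, then $C_0$ does not. Moreover:

\emph{(i)} For all sufficiently large $x$, $u(t,x)$ has no limit as $t\to\infty$.

\emph{(ii)} If $\srp>s_*$, there is $\varepsilon_0>0$, independent of the data, such that
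\[
\liminf_{t\to\infty}\left\|u(t,\cdot)-Q_*\left(\cdot+(\srp-s_*)t\right)\right\|_{L^\infty}\geq\varepsilon_0 .
\]
For each $0<\varepsilon\leq\varepsilon_0$, the invasion point $\sup\{x\;|\;|u(t,x)|\geq\varepsilon\}$ remains bounded as $t\to\infty$.
\end{thm}

\begin{proof}
Translating by $x_0$, we may assume $|A|=1$ and $x_0=0$. We write $C_0$ for constants that are independent of the data and $C_1$ for all others. Then $u_0=g+P_0$, with $P_0\in\X$ and $|g|\leq C_1(1+x_+)\me^{-\kappa x}$. By \eqref{e:v} and comparison with spatially constant functions, $|u|\leq1+C_1\me^{-\theta t}$ for small $\theta>0$.

Let $F$ be given by Proposition~\ref{p:nf}, and set $c=\srp-s_*\geq0$. On $x\geq0$, the function $z=\me^{\kappa x}(u-F)$ solves
\[
\partial_tz=\mathcal Az-\alpha(u^2+uF+F^2)z-\me^{\kappa x}(R_1+R_2),\qquad\mathcal A=d\partial_{xx}+c\partial_x-c\kappa .
\]
The potential $\alpha(u^2+uF+F^2)$ is bounded and nonnegative, and \eqref{e:F} gives $|z(t,0)|\leq C_0+C_1\me^{-\theta t}$. We construct a supersolution in two parts. Set $\theta'=\min\{\theta/2,\,c\kappa/3\}$.

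First, let $z_1\geq0$ solve, on the whole line,
\[
\partial_tz_1=\mathcal Az_1+\me^{\kappa x}|R_1|,\qquad z_1(0,x)=\mathbf 1_{x>0}\,\me^{\kappa x}\left(|P_0(x)|+|F(0,x)|\right).
\]
The norm of $\me^{t\mathcal A}$ from $L^1$ to $L^\infty$ is $(4\pi dt)^{-1/2}\me^{-c\kappa t}$. By \eqref{e:R1} and \eqref{e:F0}, we have $z_1\leq C_1\me^{-\theta't}$ for $t\geq1$.

Second, let $h(x)=4+\kappa x-\me^{-\epsilon x}$. On $x\geq0$ we have $h\geq3$ and $h'\leq2\kappa\leq\frac23\kappa h$, so that
\[
-\mathcal Ah\geq d\epsilon^2\me^{-\epsilon x}+\tfrac13c\kappa h .
\]
In view of \eqref{e:R2}, for suitably large constants the function $z_2=(C_0+C_1\me^{-\theta't})h$ satisfies $(\partial_t-\mathcal A)z_2\geq\me^{\kappa x}|R_2|$. We can also arrange that $z_1+z_2\geq|z|$ at $t=0$ and at $x=0$.

The maximum principle, which applies to functions of exponential growth, gives $|z|\leq z_1+z_2$. Hence
\[
|u(t,x)-F(t,x)|\leq\left(C_0+C_1\me^{-\theta't}\right)(1+x)\me^{-\kappa x},\qquad t\geq1,\quad x\geq0 .
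\]
Since $2a_0<\kappa$, this bound and \eqref{e:F} imply \eqref{e:edge}. If $c>0$, then $\theta'>0$. If $c=0$, we absorb $C_1$ into $C_0$.

Claim (i) follows from \eqref{e:edge} because $\omega_0\neq0$. For (ii), choose $x_2\geq0$, independently of the data, such that
\[
C_0\me^{-2a_0x_2}\leq\tfrac12\varepsilon_0,\qquad\varepsilon_0:=\me^{-a_0(x_2+\pi/k_0)}.
\]
For each $t$, the interval $[x_2,x_2+\pi/k_0]$ contains a point where $|F_{\rm rp}|=2\me^{-a_0x}\geq2\varepsilon_0$. By \eqref{e:edge}, $|u|\geq\varepsilon_0$ at this point once $t$ is large. On the other hand, $Q_*(x+ct)\to0$ uniformly on $x\geq0$. This proves the instability and the lower bound on the invasion point. The upper bound follows from $|u|\leq(2+C_0)\me^{-a_0x}+C_1\me^{-\theta t}$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{l:A}}\label{a:A}

Let $g=\frac12(\xi-1/\xi)$. Then
\[
a=g-\frac d{4\xi},\qquad k^2\geq1+g^2+\frac d4,\qquad d\leq\frac s{2\xi}<\frac{2\gamma B^2}\xi .
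\]
If $\gamma\leq1$, then $\xi\geq1+2\gamma\geq B^2$, and hence
\[
d<2\gamma,\qquad g\geq\frac{2\gamma(1+\gamma)}{1+2\gamma}\geq\frac43\gamma,\qquad a\geq\frac{3+4\gamma}{2+4\gamma}\,\gamma\geq\frac76\gamma .
\]
If $\gamma\geq1$, then $\xi\geq3\gamma$ and $B^2\leq3\gamma^2$. Hence $d<2\gamma^2$, and again $g\geq\frac43\gamma$ and $a\geq\frac76\gamma$.

Since $a>\gamma$, we have $|\mu|+sa\leq\rho^2a/\gamma=a(4\gamma+8\gamma^3)$. We use \eqref{e:lv} with $y=d/2$, and note that $4ag^2\geq\frac{224}{27}\gamma^3>8\gamma^3$. This gives
\[
\frac1a\,\Re\lambda_v(-a+\mi k)\geq4ak^2-\frac{d^2}{4a}-4\gamma-8\gamma^3>4(a-\gamma)+ad-\frac{d^2}{4a}.
\]
If $\gamma\geq\frac12$, then $d<4\gamma^2<4a^2$ and the right-hand side is positive. If $\gamma\leq\frac12$, then $a\geq\frac54\gamma$, so $4(a-\gamma)\geq\gamma>d^2/(4a)$ and it is again positive. \qed

\section{Proof of Lemma~\ref{l:B}}\label{a:B}

Suppose that $\eta+|k|<\xi_*$. Since $\eta\geq3\gamma$, this forces
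\begin{equation}\label{e:contra}
\gamma<1,\qquad1<B<\sqrt3,\qquad\eta+|k|<1+2\gamma .
\end{equation}
By \eqref{e:T}, no $k_j$ vanishes. Let $J_\pm=\{j\;|\;\pm k_j>0\}$. Since $N$ is odd, we may conjugate and relabel the modes so that $|J_+|>|J_-|$ and $1,2\in J_+$. Then
\begin{equation}\label{e:suma}
\sum_{j\in J_-}a_j\leq\eta-2\gamma<1 .
\end{equation}

\textbf{Step 1: A lower bound for $\eta+|k|$.} For $j\in J_\pm$, set $y_j=k_j^2-1-a_j^2$ and
\[
U_j=2a_j|k_j|\pm y_j,\qquad V_j=2a_j|k_j|\mp y_j .
\]
By \eqref{e:T}, these numbers are positive and $U_jV_j\geq\rho^2$. By \eqref{e:lv}, the equation $\Im\Delta_N=0$ reads
\[
\sum_j(U_j^2-V_j^2)=4d\eta k .
\]
The function $\phi(U)=\sqrt{B^2+U}-B$ is subadditive and satisfies $\phi'\leq1/(2B)$ and $\phi(U)\leq\sqrt{1+U}-1$.

For $j\in J_+$ we have $(a_j+k_j)^2=1+2a_j^2+U_j$, so $a_j+k_j\geq B+\phi(U_j)$. For $j\in J_-$, set
\[
M_j=|k_j|-a_j,\qquad W_j=\sqrt{1+U_j},\qquad\ell_j=(M_j+W_j-2)_+ .
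\]
Then $M_j^2+W_j^2=2+2a_j^2$, and $a_j+k_j=-M_j\geq-1+\phi(U_j)-\ell_j$. Let $\Lambda=\sum_{J_-}\ell_j$. Since $|J_+|B-|J_-|\geq2B-1$, summation gives
\[
\eta+k\geq2B-1+\phi\Big(\sum_jU_j\Big)-\Lambda .
\]

If $k\geq0$, put $\widetilde U_j=U_j$ for all $j$. If $k<0$, choose an index $i$ with $U_i$ maximal, put $\widetilde U_i=(U_i^2+4d\eta|k|)^{1/2}$, and put $\widetilde U_j=U_j$ for $j\neq i$. In both cases,
\begin{equation}\label{e:UV}
\widetilde U_jV_j\geq\rho^2,\qquad\sum_jV_j^2\leq\sum_j\widetilde U_j^2 .
\end{equation}
If $k<0$, then \eqref{e:UV} forces $\widetilde U_i=\max_j\widetilde U_j\geq\rho$. Since $4d\eta\leq2s<4B\rho$, it follows that
\[
\widetilde U_i-U_i\leq4d\eta|k|/\rho\leq4B|k| .
\]
The modification therefore increases $\phi(\sum_jU_j)$ by at most $2|k|=|k|-k$. With $\Sigma=\sum_j\widetilde U_j$, we conclude in both cases that
\begin{equation}\label{e:S1}
\eta+|k|\geq\sqrt{B^2+\Sigma}+B-1-\Lambda .
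\end{equation}

\textbf{Step 2: A lower bound for $\Sigma$.} Let $S^2=\sum_{J_-}V_j^2$. We claim that
\begin{equation}\label{e:S2}
\Sigma^2\geq S^2+6\rho^2 .
\end{equation}
Set $U_0=\sum_{j\geq3}\widetilde U_j$. By \eqref{e:UV},
\[
\sum_jV_j^2\leq\widetilde U_1^2+\widetilde U_2^2+U_0^2 .
\]
If $U_0(\widetilde U_1+\widetilde U_2)<\rho^2$, then $V_3>\widetilde U_1+\widetilde U_2$ and $V_1>U_0$, contradicting this inequality. Hence $U_0(\widetilde U_1+\widetilde U_2)\geq\rho^2$, and
\[
\Sigma^2\geq S^2+V_1^2+V_2^2+2\widetilde U_1\widetilde U_2+2\rho^2 .
\]
Now \eqref{e:S2} follows from $V_1^2+V_2^2+2\widetilde U_1\widetilde U_2\geq2(V_1V_2+\widetilde U_1\widetilde U_2)\geq4\rho^2$.

\textbf{Step 3: An upper bound for $\Lambda$.} We claim that
\begin{equation}\label{e:S3}
S\geq\tfrac74\left(3\Lambda+\Lambda^2\right).
\end{equation}
Fix $j\in J_-$ with $\ell_j>0$ and drop the index. Write $M=r-\tau a$ and $W=r+\tau a$, so that $r=1+\ell/2>1>a$. The identity $M^2+W^2=2+2a^2$ becomes $r^2-1=a^2(1-\tau^2)$. In particular, $\ell\leq r^2-1\leq a^2$. Moreover $U=a^2+2\tau ar$, and thus
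\[
V=4a(a+M)-U=a\left(a(3-4\tau)+r(4-2\tau)\right).
\]
For $0\leq a\leq r$ and all real $\tau$,
\[
a(3-4\tau)+r(4-2\tau)\geq\tfrac74(2r+a)(1-\tau^2).
\]
Indeed, both sides are linear in $(a,r)$, so it suffices to check $a=0$ and $a=r$. These cases reduce to $7\tau^2-4\tau+1\geq0$ and $21\tau^2-24\tau+7\geq0$, and both discriminants are negative. We obtain
\[
\sqrt a\,V\geq\frac74\,\ell\left(\frac2{\sqrt a}+\sqrt a+\frac\ell{\sqrt a}\right).
\]
Now $2/\sqrt a+\sqrt a\geq3+(1-\sqrt a)$. Since $\ell\leq a$, also $\ell/\sqrt a\geq\ell/a-(1-\sqrt a)$. Therefore
\[
\sqrt{a_j}\,V_j\geq\tfrac74\left(3\ell_j+\ell_j^2/a_j\right),\qquad j\in J_-,
\]
which is trivially true when $\ell_j=0$. By \eqref{e:suma} and the Cauchy-Schwarz inequality, $S\geq\sum_{J_-}\sqrt{a_j}\,V_j$ and $\sum_{J_-}\ell_j^2/a_j\geq\Lambda^2$. This proves \eqref{e:S3}.

\textbf{Step 4: Conclusion.} From \eqref{e:contra} and \eqref{e:S1} we have $\sqrt{B^2+\Sigma}<2+2\gamma+\Lambda-B$. Squaring gives
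\[
\Sigma<\Lambda^2+(4+4\gamma-2B)\Lambda+4(1+\gamma)(1+\gamma-B).
\]
The last term is at most $4\gamma$, because $(1+\gamma)^2B^2-(1+\gamma+\gamma^2)^2=2\gamma^3+\gamma^4\geq0$. The Cauchy-Schwarz inequality gives $4+4\gamma\leq2\sqrt6\,B\leq5B$ and $2+4\gamma\leq2\sqrt3\,B\leq\frac72B$. Hence
\[
4+4\gamma-2B\leq3q,\qquad q:=\min\left\{B,\ \tfrac23+\tfrac12B\right\}\geq1 .
\]
Using \eqref{e:S3}, the identity $6\rho^2=24\gamma^2B^2$, and \eqref{e:S2}, we arrive at
\[
\Sigma<\frac47\,qS+4\gamma\leq\left(\frac{16}{49}q^2+\frac2{3B^2}\right)^{1/2}\left(S^2+6\rho^2\right)^{1/2}\leq\left(\frac{16}{49}q^2+\frac2{3B^2}\right)^{1/2}\Sigma .
\]
The expression $\frac{16}{49}q^2+\frac2{3B^2}$ is a convex function of $B$ on each of the intervals $[1,\frac43]$ and $[\frac43,\sqrt3]$. At $B=1$, $\frac43$ and $\sqrt3$ it takes the values
\[
\frac{146}{147},\qquad\frac{256}{441}+\frac38<0.96,\qquad\frac{16}{49}\Big(\frac23+\frac{\sqrt3}2\Big)^2+\frac29<0.99 .
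\]
It is therefore less than $1$ on $[1,\sqrt3]$, and we obtain the contradiction $\Sigma<\Sigma$. \qed

\end{document}
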